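\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Tc}{\mathcal{T}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Sharp bounds for pants distances of trisections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aranda, Blackwell, Gulati, Karimi, Kim, Meyer, and Pongtanapaisan used the dual curve graph to define an invariant $\Lc_3^*(X,F)$ of a surface $F$ in a closed $4$-manifold $X$. We show that $X$ is standard whenever this invariant is at most $17$. The earlier threshold was $2$, and $17$ is optimal. For prime pairs of trisection genus $g\geq 2$ and bridge number $b$, we raise their lower bound $7(g-1)-\chi(X)+4b+\chi(F)$ to $11(g-1)-2\chi(X)+4b+\chi(F)$. We also prove their conjectures on the values of $\Lc_3^*$ for spun lens spaces and for connected sums of copies of $S^2\times S^2$.
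\end{abstract}

\section{Introduction}

Distances between systems of curves on a Heegaard surface carry a good deal of topological information. Hempel measured such distances in the curve complex \cite{Hem}. Johnson \cite{Joh} and Zupan \cite{Zup} measured them in the dual curve graph and the pants graph. In each setting, a small distance restricts the topology.

Trisections \cite{GK} make the same approach available in dimension four. Kirby and Thompson defined an invariant of $4$-manifolds from the cut complex \cite{KT}, for which lower bounds appear in \cite{Oga,ANO}. For surfaces in $S^4$, Blair, Campisi, Taylor, and Tomova used the pants graph \cite{BCTT}, and Aranda, Pongtanapaisan, and Zhang used the dual curve graph \cite{APZ}. These two invariants were extended in \cite{ABG} to invariants $\Lc_3^{\mathcal P}\geq\Lc_3^*$ of surfaces in any closed $4$-manifold.

In this paper we find the exact range in which $\Lc_3^*$ detects standard $4$-manifolds, and we improve its general lower bound. All of our lower bounds hold for $\Lc_3^{\mathcal P}$ as well. We call $X$ \emph{standard} if it is diffeomorphic to $S^4$ or to a connected sum of copies of $S^1\times S^3$, $\pm\CP^2$, and $S^2\times S^2$.

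\subsection{Comparison to previous results}

The closest earlier results are Theorems 1.2 and 1.3 of \cite{ABG}. The first says that if $X$ has no $S^1\times S^3$ summand and $\Lc_3^*(X,F)\leq2$, then $X$ is standard and $F$ is unknotted. The second says that prime pairs satisfy
\begin{equation}\label{eq:old}
\Lc_3^*(X,F)\geq 7(g-1)-\chi(X)+4b+\chi(F).
\end{equation}
We know of no later improvement of either.

The proof of \eqref{eq:old}, like that of the bound in \cite{APZ}, counts the curves that have to be replaced along a path. We follow instead the conjugacy classes that the curves represent in the fundamental group of one handlebody. A single move cannot both create a new class of a suitable kind and destroy a pair of pants bounded by compressing curves, so two counts can be added.

We take from \cite{ABG} the structure of efficient pairs, the device of cutting along a fixed curve, and the upper bounds in Section~\ref{sec:examples}. In genus three we use a theorem of Aranda and Zupan \cite{AZ}, and we use Dehn surgery in the spirit of \cite{MSZ,MZ2,AZ}.

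\subsection{Detection results}

Throughout, $F$ is allowed to be empty.

\begin{theorem}\label{thm:detect}
If $(X,F)$ has a bridge trisection $\Tc$ with $\Lc_3^*(\Tc)\leq17$, then $X$ is standard. The number $17$ cannot be increased.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:known}(1), we may assume that $\Tc$ has genus at least three. One of the three distances in the definition of $\Lc_3^*(\Tc)$ is at most five. By Lemma~\ref{lem:forget} we may forget $F$, and Theorem~\ref{thm:five} shows that $X$ is standard. Example~\ref{ex:spun} gives nonstandard manifolds with $\Lc_3^*=18$.
\end{proof}

In particular, a homology $4$-sphere with $\Lc_3^*\leq17$ is diffeomorphic to $S^4$. The theorem cannot also assert that $F$ is unknotted, since a line in $\CP^2$ has $\Lc_3^*=3$ \cite[Section 3]{ABG}.

We call $(X,F)$ \emph{prime} if $X$ is prime and no nontrivial pair $(S^4,F')$ splits off. That is, $(X,F)$ is not a distant sum with $F'\neq\emptyset$, and is not a connected sum with $F'$ other than an unknotted sphere. This is the form in which primality enters the proof of \eqref{eq:old}. Complexities $(g,b)$ are ordered lexicographically.

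\begin{theorem}\label{thm:prime}
Let $(X,F)$ be a prime pair with minimal complexity $(g,b)$, where $g\geq2$. Then
\[\Lc_3^*(X,F)\geq 11(g-1)-2\chi(X)+4b+\chi(F).\]
\end{theorem}

\begin{proof}
Let $\Tc$ have minimal complexity. The surface $F$ can be put in bridge position with respect to any trisection of $X$ \cite{MZb}, so the underlying trisection $\overline\Tc$ of $X$ has minimal genus. If $\overline\Tc$ were reducible, it would be a sum of two trisections of positive genus, one of them a trisection of $S^4$. This contradicts minimality. Hence a c-reducing curve for $\Tc$ would bound a disk in the closed surface, and would split off a pair $(S^4,F')$. By primality, $F'$ would be an unknotted sphere in a connected sum, and discarding it would lower $b$. Thus $\Tc$ is c-irreducible and Theorem~\ref{thm:bridge} applies.
\end{proof}

By \eqref{eq:euler} below, this bound exceeds \eqref{eq:old} by at least $3g-6$. It is therefore strictly stronger in every genus $g\geq3$. It is attained by $S^2\times S^2$ and by all spun lens spaces. We do not improve \eqref{eq:old} when $g\leq 1$, and in particular not for surfaces in $S^4$.

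\subsection{Exact values}

It was shown in \cite[Section 4.1]{ABG} that spun lens spaces satisfy $12\leq\Lc_3^*\leq18$, and that $6m\leq\Lc_3^*(\#^mS^2\times S^2)\leq9m$ for $m\geq2$. Both upper bounds were conjectured there to be the true values. We confirm this in Section~\ref{sec:examples}.

\begin{theorem}\label{thm:values}
The spin of $L(p,q)$ has $\Lc_3^*=18$ for all $p\geq2$, and $\Lc_3^*(\#^mS^2\times S^2)=9m$ for all $m\geq2$.
\end{theorem}

\section{Background and preliminaries}

Manifolds are smooth and orientable, and $X$ is closed and connected. Curves are simple, closed, essential, and considered up to isotopy.

\subsection{Complexes of curves}

The vertices of the \emph{dual curve graph} of a surface $\Sigma$ are its pants decompositions. Two vertices are adjacent if they differ by a \emph{move} $x\mapsto y$, which removes one curve $x$ and creates one curve $y$. We write $d^*$ for distance in this graph. The \emph{support} of a move is the piece containing $x$ when $\Sigma$ is cut along the other curves. It is a four-holed sphere or a one-holed torus, and in the second case we speak of a \emph{torus move}. A \emph{waist} is a curve that cuts off a one-holed torus.

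A curve in the boundary of a handlebody $H$ \emph{compresses} in $H$ if it bounds a disk there. We use the following consequences of Dehn's lemma without further comment.
\begin{itemize}
\item If one boundary curve of a pair of pants compresses, the other two are freely homotopic in $H$ up to orientation. So if two compress, all three do. If the boundary curves of a four-holed sphere compress, so does every curve in it.
\item The boundary of a one-holed torus $T$ compresses if and only if some nonseparating curve in $T$ does. In that case the nonseparating curve is unique, $\partial T$ cuts off a solid torus from $H$, and each curve in $T$ represents a power of a primitive element of $\pi_1(H)$.
\end{itemize}

\subsection{Trisections and their invariants}

A bridge trisection $\Tc$ of $(X,F)$ is determined by three trivial $b$-strand tangles $(H_i,T_i)$ in handlebodies with common boundary $\Sigma$, a surface of genus $g$ with $2b$ punctures \cite{GK,MZb}. For $i\neq j$, the union $T_i\cup T_j$ is a $c_{ij}$-component unlink in $H_i\cup H_j\cong\#^{k_{ij}}S^1\times S^2$. We have
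\begin{equation}\label{eq:euler}
\chi(X)=2+g-(k_{12}+k_{13}+k_{23}),\qquad \chi(F)=c_{12}+c_{13}+c_{23}-b.
\end{equation}
Forgetting $F$ gives a trisection $\overline\Tc$ of $X$ with closed central surface $\overline\Sigma$.

A \emph{c-disk} in $(H_i,T_i)$ is a disk meeting $T_i$ at most once. We call $\Tc$ \emph{c-reducible} if some curve bounds c-disks in all three tangles. When $F=\emptyset$ we say \emph{reducible}; for $g\geq 2$ this means that $\Tc$ is a connected sum of trisections of smaller genus.

Let $\Dc_i$ be the set of pants decompositions whose curves all bound c-disks in $(H_i,T_i)$. A pair $(P_{ij},P_{ji})\in\Dc_i\times\Dc_j$ is \emph{efficient} if it realizes the distance between $\Dc_i$ and $\Dc_j$. Following \cite{ABG}, set
\[\Lc_3^*(\Tc)=\min\big(d^*(P_{12},P_{13})+d^*(P_{23},P_{21})+d^*(P_{31},P_{32})\big),\]
where the minimum is over all choices of three efficient pairs. The invariant $\Lc_3^*(X,F)$ is the least value of $\Lc_3^*(\Tc)$ among bridge trisections of minimal complexity.

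A trisection is \emph{weakly reducible} if there are disjoint nonseparating curves, one compressing in one handlebody and the other compressing in the remaining two. We need four known results.

\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \textup{\cite{MZ2,MSZ}} If $g\leq2$, or if some $k_{ij}\geq g-1$, then $X$ is standard. Hence so is any manifold with a reducible genus three trisection.
\item \textup{\cite[Theorem 1.3]{AZ}} A simply connected manifold with a weakly reducible genus three trisection is standard.
\item \textup{\cite[Lemma 5.1 and the proof of Lemma 5.3]{ABG}} Let $(P,P')$ be efficient for $(\Dc_i,\Dc_j)$, and put $k=k_{ij}$, $c=c_{ij}$. Then $P\cap P'$ has $2g+k+b+c-3$ curves. They cut $\Sigma$ into pairs of pants, $b-c$ four-holed spheres (punctures count as holes), and $g-k$ one-holed tori. In each torus, the curve of $P$ meets the curve of $P'$ once.
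\item \textup{\cite[Proposition 6.6]{ABG}} If $\Tc$ is c-irreducible, $g\geq 2$, and $\{i,j,l\}=\{1,2,3\}$, then efficient pairs satisfy $P_{ij}\cap P_{il}\cap P_{li}=\emptyset$.
\end{enumerate}
\end{theorem}

\section{Examples}\label{sec:examples}

The two examples below prove Theorem~\ref{thm:values}. They apply the estimates of Section~\ref{sec:lower}.

\begin{example}[Spun lens spaces]\label{ex:spun}
Let $X_p$ be the spin of $L(p,q)$, with $p\geq2$. Since $\pi_1(X_p)=\Z/p$, this manifold is not standard. It has a genus three trisection \cite{Mei}. By Theorem~\ref{thm:known}(1), its genus is exactly three and all of its genus three trisections are irreducible. As $\chi(X_p)=2$, Theorem~\ref{thm:bridge} gives $\Lc_3^*(X_p)\geq22-4=18$. The reverse inequality is \cite[Example 4.3]{ABG}.
\end{example}

\begin{example}[Sums of copies of $S^2\times S^2$]
By \eqref{eq:euler}, the minimal trisections of $\#^mS^2\times S^2$ have $g=2m$ and all $k_{ij}=0$. For $m\geq2$, Proposition~\ref{prop:even} gives $\Lc_3^*\geq9m$, and the reverse inequality is \cite[Example 4.5]{ABG}.

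For $m=1$ the value is $3$. Indeed, Theorem~\ref{thm:bridge} gives $\Lc_3^*\geq 3$. In the usual genus two diagram the three cut systems are pairwise dual, so we can choose $P_{ij}$ and $P_{il}$ to differ only in their separating curves.
\end{example}

\section{Properties of efficient pairs}

Here we isolate the feature of efficient pairs that survives forgetting punctures and compressing along curves. Unless bridge trisections are mentioned, we assume from now on that $F=\emptyset$ and $g\geq2$.

An \emph{$A$-curve} is a curve that compresses in $H_1$ and $H_2$. A \emph{$B$-curve} is one that compresses in $H_1$ and $H_3$. We write $A(R)$ and $B(R)$ for the sets of such curves in a vertex $R$. An \emph{$A$-waist} is a waist that is an $A$-curve, and likewise for $B$.

\begin{definition}\label{def:adapted}
Let $j\in\{2,3\}$. A vertex $P\in\Dc_1$ is \emph{adapted to $H_j$} if each curve of $P$ that does not compress in $H_j$ lies in a one-holed torus bounded by a curve of $P$, and meets once a curve of that torus which compresses in $H_j$.
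\end{definition}

The lemmas below also hold with the roles of $H_2$ and $H_3$ exchanged.

\begin{lemma}\label{lem:count}
Let $P$ be adapted to $H_2$ and put $k=k_{12}$. Then $A(P)$ has $2g+k-3$ curves, and it cuts $\Sigma$ into $g-k$ one-holed tori and $g+k-2$ pairs of pants. If $k=0$, every $A$-curve is separating.
\end{lemma}

\begin{proof}
Suppose there are $h$ tori as in Definition~\ref{def:adapted}. Each is bounded by an $A$-curve and gives a genus one splitting of $S^3$ as a summand of $H_1\cup H_2$. In the remaining summand, the curves of $A(P)$ bound disks cutting both handlebodies into balls. That summand is therefore $\#^{g-h}S^1\times S^2$, so $h=g-k$. The counts follow from the Euler characteristic. A nonseparating $A$-curve gives a nonseparating sphere in $H_1\cup H_2$, which forces $k>0$.
\end{proof}

For a pants decomposition $R$ of a punctured surface $\Sigma$, let $\overline R$ be its image in $\overline\Sigma$, with inessential and repeated curves discarded.

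\begin{lemma}\label{lem:forget}
Let $\Tc$ be a bridge trisection with $g\geq2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\overline R$ is a pants decomposition of $\overline\Sigma$. If $x\mapsto y$ is a move from $R$ to $R'$, then $\overline R$ and $\overline{R'}$ are equal or adjacent. They are equal if, in $\overline\Sigma$, the curve $y$ is inessential or isotopic to another curve of $R'$.
\item If $(P,P')$ is efficient for $(\Dc_1,\Dc_2)$, then $\overline P$ is adapted to $H_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The curves of $R$ cut $\overline\Sigma$ into disks, annuli, and pairs of pants, so $\overline R$ is a maximal system of disjoint curves. Each of $\overline R$ and $\overline{R'}$ consists of the image of $R\cap R'$ and at most one more curve. In the last case $\overline{R'}\subset\overline R$, and the two sets have the same size.

(b) Apply Theorem~\ref{thm:known}(3). After forgetting the tangles, the curves of $P\cap P'$ bound disks in $H_2$. Hence so do the curves of $P$ inside the four-holed spheres. The remaining curves of $P$ lie in the one-holed tori, as Definition~\ref{def:adapted} requires.
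\end{proof}

\begin{lemma}\label{lem:neighbor}
Suppose that $g\geq3$, $k_{12}=0$, and $P$ is adapted to $H_2$. If a move $x\mapsto y$ from $P$ creates a separating curve, then the new vertex is adapted to $H_2$.
\end{lemma}

\begin{proof}
Torus moves create nonseparating curves, so $x\in A(P)$. If $x$ is not a waist, the support is bounded by $A$-curves and $y$ is an $A$-curve. If $x$ is a waist, the support is bounded by two copies of the curve $\alpha\in P$ inside its torus and by two $A$-curves $z,z'$. Being separating, $y$ has both copies of $\alpha$ on one side, so it cobounds a pair of pants with $z$ and $z'$. It is thus an $A$-curve, and it cuts off a genus one splitting of $S^3$ with meridian $\alpha$.
\end{proof}

\begin{lemma}\label{lem:fixed}
Let $g\geq3$, and let $\lambda$ be a path from a vertex $P$ adapted to $H_2$ to a vertex $Q$ adapted to $H_3$. Suppose some $y\in A(P)\cup B(Q)$ lies in every vertex of $\lambda$. Then $X$ is a connected sum of manifolds with trisections of genus less than $g$, and possibly $S^1\times S^3$. Each of these trisections of genus at least two has a path between adapted vertices that is no longer than $\lambda$.
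\end{lemma}

\begin{proof}
By symmetry, assume $y\in B(Q)$. Compress $\Sigma$ along $y$. If $y$ compresses in $H_2$, it is a reducing curve, and the one or two resulting surfaces carry the required trisections. Otherwise $y$ lies in a torus of $P$ together with a dual curve compressing in $H_2$. This torus is a genus one trisection of $S^4$ that splits off from $\Tc$. Compressing along $y$ turns it into a disk, so the compressed surface carries the destabilized trisection of $X$.

In both cases, delete $y$ from each vertex and discard inessential and repeated curves. As in Lemma~\ref{lem:forget}(a), this gives a path on each component of genus at least two, no longer than $\lambda$. The surviving curves of $P$ and $Q$ still compress in the corresponding handlebodies. Each torus of Definition~\ref{def:adapted} that does not contain $y$ survives, along with its dual curve. So the endpoints are adapted.
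\end{proof}

\section{Lower bounds for $\Lc_3^*(\Tc)$}\label{sec:lower}

In this section and the next, $P$ denotes a vertex adapted to $H_2$ and $Q$ a vertex adapted to $H_3$, except in the proof of Theorem~\ref{thm:bridge}.

\subsection{Irreducible trisections}

\begin{theorem}\label{thm:main}
If $\Tc$ is irreducible, then $d^*(P,Q)\geq3g+k_{12}+k_{13}-5$.
\end{theorem}

\begin{framed}
\noindent\textbf{Step 1}: The curves of $B(Q)$ represent distinct conjugacy classes in $\pi_1(H_2)$, none of them a power of a primitive element (Lemma~\ref{lem:classes}).

\noindent\textbf{Step 2}: A move that creates such a class cannot destroy a pair of pants whose boundary compresses in $H_2$ (Lemma~\ref{lem:move}).

\noindent\textbf{Step 3}: We count the classes to be created and the pants to be destroyed.
\end{framed}

For a curve $x$, let $[x]$ be its conjugacy class in $\pi_1(H_2)$, up to inversion. We call $x$ and $[x]$ \emph{simple} if $[x]$ is a power of a primitive element, the trivial element included. Otherwise we call them \emph{complex}.

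\begin{lemma}\label{lem:classes}
If $\Tc$ is irreducible, then every $B$-curve is complex, and disjoint nonisotopic $B$-curves have different classes.
\end{lemma}

\begin{proof}
Let $y$ be a $B$-curve. If $[y]$ is trivial, then $y$ is a reducing curve. If $[y]$ is primitive, then some curve $\beta$ compressing in $H_2$ meets $y$ exactly once \cite{Gor}. The boundary of a neighborhood of $y\cup\beta$ is then a reducing curve.

Suppose $[y]$ is the $p$th power of a primitive element, with $p\geq2$. Let $N\subset H_1\cup H_2$ be the union of $H_2$ and a neighborhood of the disk bounded by $y$ in $H_1$. Then $\pi_1(N)$ has $\Z/p$ as a free factor. A prime orientable $3$-manifold with torsion in its fundamental group is closed and has finite fundamental group. So $N$ has a closed summand with finite nontrivial fundamental group. This is also a summand of $H_1\cup H_2$, which is impossible because $\pi_1(H_1\cup H_2)$ is free. Hence $y$ is complex.

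Now let $y,y'$ be disjoint nonisotopic $B$-curves with $[y]=[y']$. They bound a singular annulus in $H_2$. By the Shapiro--Whitehead extension of Dehn's lemma \cite{SW}, some nonempty subset of $\{y,y'\}$ bounds an embedded planar surface in $H_2$. Neither curve bounds a disk, so $y\cup y'$ bounds an incompressible annulus. Such an annulus in a handlebody is boundary compressible. A boundary compression yields a disk in $H_2$ whose boundary $u$ cobounds a pair of pants in $\Sigma$ with $y$ and $y'$. The curve $u$ is essential because $y$ and $y'$ are not isotopic, and it compresses in $H_1$ and $H_3$ because $y$ and $y'$ do. This contradicts irreducibility.
\end{proof}

For a vertex $R$, let $\nu(R)$ be the number of distinct complex classes represented by curves of $R$. Let $t(R)$ be the number of pairs of pants of $R$ whose three boundary curves all compress in $H_2$. Put
\[\Phi(R)=\nu(R)-t(R).\]

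\begin{lemma}\label{lem:move}
Let $x\mapsto y$ be a move from $R$ to $R'$ with support $E$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $E$ is a one-holed torus whose boundary compresses in $H_2$, then $y$ is simple.
\item If $E$ is a four-holed sphere with a boundary curve that compresses in $H_2$, then $[y]=[z]$ for some boundary curve $z$ of $E$.
\item $\Phi(R')\leq\Phi(R)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), $E$ bounds a solid torus summand of $H_2$. In (b), $y$ cobounds a pair of pants with the compressing boundary curve and one other boundary curve $z$.

For (c), note that $\nu(R')\leq\nu(R)+1$, so we may assume $t(R')<t(R)$. Then some pair of pants of $R$ in $E$ is counted by $t(R)$. There is only one such: if $E$ contained two, every curve in $E$ would compress in $H_2$ and $t$ would not change. So $t(R')=t(R)-1$. By (a) or (b), the class $[y]$ is simple or is already represented in $R$. Hence $\nu(R')\leq\nu(R)$.
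\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each curve of $P$ is trivial or primitive in $\pi_1(H_2)$, so $\nu(P)=0$. By Lemma~\ref{lem:count}, $t(P)=g+k_{12}-2$. Each pair of pants of $Q$ has a $B$-curve in its boundary, so $t(Q)=0$. By Lemmas~\ref{lem:count} and~\ref{lem:classes}, $\nu(Q)\geq2g+k_{13}-3$. Lemma~\ref{lem:move}(c) now gives
\[d^*(P,Q)\geq\Phi(Q)-\Phi(P)\geq(2g+k_{13}-3)+(g+k_{12}-2).\qedhere\]
\end{proof}

\subsection{Bridge trisections}

\begin{theorem}\label{thm:bridge}
Let $\Tc$ be a c-irreducible bridge trisection of $(X,F)$ with $g\geq2$, and suppose $\overline\Tc$ is irreducible. Then
\[\Lc_3^*(\Tc)\geq9g+2\sum_{i<j}k_{ij}+3b+\sum_{i<j}c_{ij}-15=11(g-1)-2\chi(X)+4b+\chi(F).\]
\end{theorem}

\begin{proof}
Fix efficient pairs and a geodesic from $P=P_{12}$ to $Q=P_{13}$. Let $Z=P_{13}\cap P_{31}$. By Theorem~\ref{thm:known}(3) and (4), $Z$ has $2g+k_{13}+b+c_{13}-3$ curves, none of which lies in $P$. For each $z\in Z$, consider the last move that creates $z$, and order $Z$ by the times of these moves.

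In $\overline\Sigma$, each curve of $Z$ is inessential or belongs to $B(\overline Q)$. By Lemmas~\ref{lem:forget}(b) and~\ref{lem:count}, $B(\overline Q)$ has $2g+k_{13}-3$ elements. So at least $b+c_{13}$ curves of $Z$ become inessential or isotopic to an earlier curve of $Z$. By Lemma~\ref{lem:forget}(a), the corresponding moves do not change the image in $\overline\Sigma$. The other moves give a path from $\overline P$ to $\overline Q$. By Theorem~\ref{thm:main},
\[d^*(P_{12},P_{13})\geq(3g+k_{12}+k_{13}-5)+b+c_{13}.\]
Add this to its two cyclic permutations and apply \eqref{eq:euler}.
\end{proof}

\subsection{Even intersection forms}

For the next bound the trisection may be reducible.

\begin{proposition}\label{prop:even}
Suppose that $g\geq4$, all $k_{ij}$ vanish, and $X$ has even intersection form. Then $d^*(P,Q)\geq3g/2$. Consequently $\Lc_3^*(\Tc)\geq9g/2$.
\end{proposition}

\begin{proof}
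We first claim that the tori bounded by an $A$-waist and a $B$-waist never carry the same subgroup $V\subset H_1(\Sigma;\Z)$. Suppose they do. Let $\Lambda_i$ be the kernel of $H_1(\Sigma;\Z)\to H_1(H_i;\Z)$. Each $\Lambda_i$ splits along $V\oplus V^\perp$. The groups $\Lambda_i\cap V$, for $i=1,2,3$, are generated by curves $\alpha,\beta,\gamma$ compressing in $H_1,H_2,H_3$. Any two of the $\Lambda_i$ span $H_1(\Sigma;\Z)$, so any two of these curves form a basis of $V$. Thus $\gamma$ is homologous to $\pm\alpha\pm\beta$. The surface framing of a curve in $\Sigma\subset H_1\cup H_2=S^3$ depends only on its homology class, so that of $\gamma$ is $\pm1$. The disk bounded by $\gamma$ in $H_3$, together with a Seifert surface in the $4$-ball bounded by $H_1\cup H_2$, then has self-intersection $\pm1$. This contradiction proves the claim.

Let $w$ be a waist in a vertex $R$, and consider the adjacent pair of pants outside its torus. The other two boundary curves of this pair of pants are both separating or both nonseparating. Give $w$ weight $3$ in the first case and $2$ in the second. Let $\Psi(R)$ be the total weight of the $B$-waists of $R$ minus that of the $A$-waists. By the claim and Lemma~\ref{lem:count}, $\Psi(P)=-3g$ and $\Psi(Q)=3g$. It suffices to show that a move $x\mapsto y$ changes $\Psi$ by at most $4$.

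If neither $x$ nor $y$ is a waist, only the weights of boundary curves of the support can change, each by at most $1$. Otherwise, reversing the move if necessary, assume $x$ is a waist. The support is bounded by two copies of the curve inside its torus and by two curves $z,z'$.

If $z,z'$ are nonseparating, only $x$ and $y$ contribute to the change, each with weight at most $2$. So suppose $z,z'$ are separating. At most one of them is a waist, since $g\geq4$. If $y$ is nonseparating, $\Psi$ changes by at most $3+1$. If $y$ is separating, no other weight changes, and $y$ is a waist whose torus carries the same homology as that of $x$. By the claim, $x$ and $y$ do not contribute with opposite signs, so $\Psi$ changes by at most $3$.
\end{proof}

\section{Trisections with small $\Lc_3^*$-invariant}

The following theorem is the main input for Theorem~\ref{thm:detect}.

\begin{theorem}\label{thm:five}
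If $d^*(P,Q)\leq5$, then $X$ is standard.
\end{theorem}

\begin{framed}
\noindent\textbf{Step 1}: We reduce to irreducible genus three trisections with $k_{12}=0$ and $k_{13}\leq1$.

\noindent\textbf{Step 2}: We examine short paths. If $k_{13}=1$, the trisection is weakly reducible. If $k_{13}=0$, it contains a \emph{split pair} of curves.

\noindent\textbf{Step 3}: From a split pair we obtain a Kirby diagram, and we identify $X$ using the cyclic surgery theorem and a circle action.
\end{framed}

\subsection{Reduction to genus three}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
We induct on $g$, starting from Theorem~\ref{thm:known}(1). Let $g\geq3$ and fix a geodesic from $P$ to $Q$. By Lemma~\ref{lem:fixed}, we may assume that every curve of $A(P)$ is removed by some move and every curve of $B(Q)$ is created by some move. Then $2g+k_{1j}-3\leq5$ for $j=2,3$, so $g\leq4$.

If $g=4$, then $k_{12}=k_{13}=0$, and each of the five moves creates a curve of $B(Q)$. These curves are separating. By repeated use of Lemma~\ref{lem:neighbor}, $Q$ is adapted to $H_2$. Its four waists are then reducing curves, so $\Tc$ is a sum of genus one trisections and $X$ is standard.

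If $g=3$, Theorem~\ref{thm:known}(1) lets us assume that $\Tc$ is irreducible and $k_{23}\leq1$. Theorem~\ref{thm:main} gives $k_{12}+k_{13}\leq1$. By symmetry, assume $k_{12}=0$, so that $X$ is simply connected. If $k_{13}=1$, apply Proposition~\ref{prop:weak} and Theorem~\ref{thm:known}(2). If $k_{13}=0$, apply Propositions~\ref{prop:split} and~\ref{prop:kirby}.
\end{proof}

\subsection{Short paths in genus three}

For the rest of the paper, $\Tc$ is irreducible with $g=3$, $k_{12}=0$, and $k_{23}\leq1$. Let $P=R_0,R_1,\dots,R_d=Q$ be a path of length $d\leq5$ that is shortest among all choices of adapted $P$ and $Q$.

The vertex $P$ consists of $A$-waists $w_0,w_1,w_2$ and curves $\alpha_0,\alpha_1,\alpha_2$ in their tori. Let $\beta_i$ be the curve dual to $\alpha_i$ in the $i$th torus that compresses in $H_2$. Lemma~\ref{lem:move}(a) and (b) give the following.
\begin{itemize}
\item[$(\dagger)$] If a vertex contains three $A$-waists, then all of its curves, and all curves of its neighbors, are simple. By Lemma~\ref{lem:classes}, none of them is a $B$-curve.
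\end{itemize}
Suppose the first move replaces $w_0$ by a nonseparating curve $v$. For $j=1,2$, the curves $v$, $\alpha_0$, and $w_j$ then cobound a pair of pants. So $v$ compresses in $H_1$, and $[v]=[\alpha_0]$ is primitive. Moreover,
\begin{equation}\label{eq:R1}
R_1=\{v,\alpha_0\}\cup\{w_1,\alpha_1\}\cup\{w_2,\alpha_2\},
\end{equation}
where $v\cup\alpha_0$ cuts $\Sigma$ into twice-holed tori $W_1$ and $W_2$, with $W_j\supset w_j\cup\alpha_j\cup\beta_j$.

\begin{proposition}\label{prop:weak}
If $k_{13}=1$, then $\Tc$ is weakly reducible.
\end{proposition}

\begin{proof}
The set $B(Q)$ has four curves, and by $(\dagger)$ none lies in $R_1$. So $d=5$, the last four moves create these curves, and none of them is later removed. By $(\dagger)$ again, $R_1$ does not contain three $A$-waists. By Lemma~\ref{lem:neighbor}, it has the form \eqref{eq:R1}.

The second move creates a complex curve. By Lemma~\ref{lem:move}, it cannot remove $\alpha_1$, $\alpha_2$, $v$, or $\alpha_0$. So we may assume it is $w_1\mapsto y_1$, with $y_1\subset W_1$. If $y_1$ is nonseparating, then $\beta_2$ and $y_1$ show that $\Tc$ is weakly reducible. Assume that $y_1$ is separating, so that it is a waist around $\alpha_1$.

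The third move cannot remove $\alpha_1$ or $\alpha_2$, since the new curve would not compress in $H_1$. If it removed $v$ or $\alpha_0$, then by Lemma~\ref{lem:move}(b) the new curve would be simple or would have class $[y_1]$. This contradicts Lemma~\ref{lem:classes}. So the third move is $w_2\mapsto y_2$, with $y_2\subset W_2$. If $y_2$ is nonseparating, then $\beta_1$ and $y_2$ show that $\Tc$ is weakly reducible.

Otherwise $y_1$ and $y_2$ cut $H_1\cup H_3\cong S^1\times S^2$ into three genus one summands, whose meridians on the $H_1$ side are $\alpha_0,\alpha_1,\alpha_2$. One summand is $S^1\times S^2$, so some $\alpha_i$ is a $B$-curve. This contradicts $(\dagger)$.
\end{proof}

A \emph{split pair} consists of two curves that compress in $H_1$ and cut $\Sigma$ into two twice-holed tori, each of which contains both an $A$-waist and a $B$-waist.

\begin{proposition}\label{prop:split}
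If $k_{13}=0$, then $\Sigma$ contains a split pair.
\end{proposition}

\begin{proof}
We first rule out torus moves. The span of a vertex in $H_1(\Sigma;\mathbb Q)$ is changed by a torus move and by no other move. It is the same for $P$ and $Q$, so the number of torus moves is not one. Three moves are needed to create the waists of $Q$. If there were two torus moves, the first of the other three would create a $B$-waist from a vertex containing $w_0,w_1,w_2$. This contradicts $(\dagger)$.

By Lemma~\ref{lem:neighbor} and the minimality of $d$, the vertex $R_1$ now has the form \eqref{eq:R1}. By symmetry, $R_{d-1}$ has the same form, with two $B$-waists $w_1',w_2'$. In particular, exactly two of its four nonseparating curves are homologous up to sign, and these two separate $w_1'$ from $w_2'$. If $v$ and $\alpha_0$ both lie in $R_{d-1}$, they are therefore a split pair.

Otherwise, the moves from $R_1$ to $R_{d-1}$ remove $w_1$, $w_2$, and one of $v,\alpha_0$. These last two curves play the same role in $R_1$, so assume that $v$ is removed. There are at most three such moves, hence exactly three. Thus $\alpha_0,\alpha_1,\alpha_2$ lie in $R_{d-1}$. The three curves created are $w_1'$, $w_2'$, and a curve $v'$ homologous to some $\pm\alpha_i$.

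Suppose $v$ is removed first. The new curve is simple by Lemma~\ref{lem:move}(b), so it is $v'$. Then $v'$ and $\alpha_0$ separate $w_1$ from $w_2$ and lie in $R_{d-1}$, so they form a split pair.

Suppose instead that $w_1$, say, is removed first. The new curve lies in $W_1$ and misses $\alpha_1$, so it is separating or homologous to $\pm\alpha_1\pm\alpha_0$. It is therefore not $v'$, and we may call it $w_1'$. Replace the torus bounded by $w_1'$ with a disk. This gives a genus two summand of the splitting $H_1\cup H_3$, in which $W_1$ has become an annulus parallel to $\alpha_0$. Since $w_2'$ misses $\alpha_0$, it can be isotoped in this surface into $W_2$. The result is a $B$-waist of $\Sigma$ in $W_2$. Hence $v$ and $\alpha_0$ form a split pair.
\end{proof}

\subsection{Trisections with a split pair}

We use the following classical results.
\begin{enumerate}[label=(\roman*)]
\item Consider a genus one, one-bridge splitting of a knot that has reducible exterior or is the unknot in $S^3$. Then some curve in the twice-punctured torus bounds disks missing the knot on both sides \cite{Doll,HS}; see also \cite{Sai}.
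\item Heegaard tori in $S^3$, $S^1\times S^2$, and lens spaces are unique up to isotopy \cite{Wal,BO}.
\item If an irreducible $3$-manifold with torus boundary has two fillings with cyclic fundamental group along slopes at distance at least two, then it is Seifert fibered \cite{CGLS}.
\item Every circle action on $S^3$ or $S^1\times S^2$ is equivalent to a linear one \cite{Orl}, and so extends over $B^4$ or $S^1\times B^3$. Every diffeomorphism of these boundaries extends as well \cite{LP}.
\item A closed simply connected $4$-manifold with a nontrivial smooth circle action is standard. This follows from \cite{Fin,Pao} and the three-dimensional Poincar\'e conjecture, proved by Perelman.
\end{enumerate}

\begin{proposition}\label{prop:kirby}
If $k_{13}=0$ and $\Sigma$ contains a split pair, then $X$ is standard.
\end{proposition}

\begin{proof}
Let $u,u'$ be the split pair, with sides $W_1$ and $W_2$. For $j=1,2$, the waists in $W_j$ bound tori containing nonseparating curves $\beta_j$ and $\gamma_j$ that compress in $H_2$ and $H_3$, respectively. The complement of the two $B$-tori gives a genus one splitting of $S^3$ in which $u$ and $u'$ are meridians. It therefore contains a curve $\gamma_0$ that compresses in $H_3$ and meets each of $u,u'$ once. For the same reason, $u$ is primitive in $H_2$.

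The curves $\gamma_0,\gamma_1,\gamma_2$ are dual to a cut system of $H_1$. Let $N$ be obtained from $B^4$ by attaching $2$-handles along them in $\partial B^4=H_1\cup H_2$, with the surface framing. By \cite{GK,MSZ}, the boundary of $N$ is $Y=H_2\cup H_3$, which is $S^3$ or $S^1\times S^2$, and $X$ is the union of $N$ with $B^4$ or $S^1\times B^3$.

\medskip
\noindent\textit{The handle decomposition.}
Cap off $W_j$ with two marked disks to get a torus $\widehat W_j$. Let $V_j$ and $V_j'$ be the solid tori bounded by $\widehat W_j$ with meridians $\beta_j$ and $\gamma_j$. Let $t_j\subset V_j$ and $t_j'\subset V_j'$ be trivial arcs that join the marked points and miss these meridian disks. Put $L_j=V_j\cup V_j'$ and $J_j=t_j\cup t_j'$, and let $M_j$ be the exterior of $J_j$ in $L_j$.

The curves $u,u'$ bound disks in $H_1$ and cobound an annulus in $H_2$. Together these form a sphere in $S^3$. Since $u$ is primitive, the part of $H_2$ on the side of $W_j$ is the exterior of $t_j$ in $V_j$. Capping off that side with a ball gives a genus one splitting of $S^3$ along $\widehat W_j$, in which $\gamma_j$ meets the meridian on the $H_1$ side once. So $\gamma_1\cup\gamma_2$ is an unlink. Attaching its handles produces $E_1\natural E_2$, where $E_j$ is a disk bundle over $S^2$ with boundary $L_j$.

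The arc $\gamma_0\cap W_j$ misses $\gamma_j$, so it is a shadow of $t_j'$. Hence the last handle is attached along $J_1\#J_2\subset L_1\#L_2$. It follows that $Y=M_1\cup M_2$, glued so that the meridians of $J_1$ and $J_2$ agree.

Suppose that $M_j$ is reducible, or that $J_j$ is the unknot in $S^3$. By (i), some curve in $W_j$ compresses in both $H_2$ and $H_3$. If it is nonseparating in $W_j$, replace it by a waist around it. It then cobounds a pair of pants with $u$ and $u'$, so it also compresses in $H_1$. This contradicts irreducibility, so neither situation occurs.

Since $Y$ has no incompressible torus, one of the $M_j$, say $M_1$, has compressible boundary. Being irreducible, $M_1$ is a solid torus. By (ii), $J_1$ is isotopic to a fiber of the circle bundle $\partial E_1$. Let $f$ be the Euler number of $E_1$. Then $f\neq\pm1$, as $J_1$ is not the unknot in $S^3$. We conclude that $N$ is obtained from $E_2$ by attaching one $2$-handle along $J_2$ and another along a meridian of $J_2$ with framing $f$.

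\medskip
\noindent\textit{Case 1: $f=0$.}
Sliding over the $0$-framed meridian unknots $J_2$ and separates it from the rest of the diagram \cite[Section 5.1]{GS}. Thus $N=E_2\#Z$, where $Z$ is an $S^2$-bundle over $S^2$. Then $L_2=Y$, so $E_2$ has Euler number $0$ or $\pm1$. By (iv), $X$ is $Z$ or $Z\#\pm\CP^2$, and it is standard.

\medskip
\noindent\textit{Case 2: $|f|\geq2$.}
Both $L_2$ and $Y$ are fillings of $M_2$ with cyclic fundamental group, and their slopes are at distance $|f|$. By (iii), $M_2$ is Seifert fibered. Let $O$ be its base orbifold.

If $Y$ is the filling along the fiber, then $\pi_1(Y)=\pi_1^{\rm orb}(O)$. So $O$ is a disk with at most one cone point or a M\"obius band with none. In the latter case, $M_2$ also fibers over a disk with two cone points. If $Y$ is another filling, it fibers over a closed orbifold with cyclic fundamental group. The underlying surface is not $\mathbb{RP}^2$, since $H_1(Y;\Z)$ would then be finite and nontrivial. So this orbifold is a sphere with at most two cone points. In all cases we may take $O$ to be a disk with at most two cone points.

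If $O$ has at most one cone point, then $M_2$ is a solid torus. If it has two, the meridian of $J_2$ meets the fiber once, because $\pi_1(L_2)$ is cyclic; so $J_2$ is a regular fiber of $L_2$. Either way, $J_2$ is isotopic to an essential curve on a Heegaard torus of $L_2$. By (ii), we may take this torus to be an orbit of the standard $T^2$-action on $E_2$. Then $J_2$ is an orbit of a circle subgroup.

A circle action extends over a $2$-handle attached along an invariant circle with any framing. Indeed, the circle has a neighborhood $S^1\times D^2$ in the boundary on which the action is $\zeta\cdot(z,w)=(\zeta^pz,\zeta^qw)$. A change of framing only changes $q$ by a multiple of $p$, and the formula extends over $D^2\times D^2$. The belt circle of the handle is again invariant.

We apply this first to $J_2$ and then to the belt circle of its handle, which is isotopic to the meridian of $J_2$. This gives a nontrivial circle action on $N$. By (iv) it extends to $X$, and by (v) $X$ is standard.
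\end{proof}

The cases of equality that we know for Theorem~\ref{thm:bridge} have $F=\emptyset$ and $g\leq3$.

\begin{question}
Is the bound of Theorem~\ref{thm:bridge} attained in every genus? Can a count of conjugacy classes in a tangle group improve \eqref{eq:old} for surfaces in $S^4$?
\end{question}

\end{document}
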